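\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbs}{\mathbb S}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbq}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dg}{\dagger}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
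\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[Euler limit of the incompressible Schr\"odinger flow]{Convergence of the incompressible Schr\"odinger flow to the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The incompressible Schr\"odinger flow (ISF) of Chern et al.\ is used to simulate ideal fluids, on the expectation that it approaches the Euler equations as $\hbar\to0$. We prove this in dimensions two and three. Every Lipschitz Euler flow in a bounded domain or on the torus is, on its whole interval of existence, the $L^2$-limit at the rate $\sqrt\hbar$ of global weak solutions of the ISF. On the torus, and for $C^{1,\alpha}$ flows, these solutions are smooth on a time interval independent of $\hbar$, although they oscillate on the scale $\sqrt\hbar$. On that interval the velocities are uniformly Lipschitz and converge in H\"older norms. If the flow has vorticity, the rates are exact and the vorticities do not converge strongly.
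\end{abstract}
\maketitle

\section{Introduction}

We study the limit $\hbar\to0$ in the incompressible Schr\"odinger flow (ISF). Throughout, $d\in\{2,3\}$, $\hbar\in(0,1]$, and $\Omega$ is either a smooth bounded domain in $\bbr^d$, with outer normal $\nu$, or the torus $\bbt^d=(\bbr/2\pi\mathbb Z)^d$. The unknown is a {\it spinor} $\psi(t,\cdot):\Omega\to\bbs^3\subset\bbc^2$, and the equations are
\begin{equation}\label{eq:ISF}
\ii\hbar\pa_t\psi+\frac{\hbar^2}{2}\Delta\psi=p\psi,\qquad \Im(\psi^\dg\Delta\psi)=0,
\end{equation}
with $\psi(0)=\psi_0$ and $\pa_\nu\psi=0$ on $\pa\Omega$. The real function $p$ is the multiplier for the constraint.

Chern, Kn\"oppel, Pinkall, Schr\"oder and Wei\ss mann \cite{CKPSW16} proposed \eqref{eq:ISF} as a way to compute inviscid flows; see \cite{C17,CKPS17,KMM21} for its geometry. The link with fluids goes through the {\it velocity} and the {\it director},
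\[v=v[\psi]:=\hbar\Im(\psi^\dg\nabla\psi),\qquad n=n[\psi]:=\psi^\dg\sigma\psi,\]
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. With $\kappa:=\hbar^2/4$ and $(\nabla n\odot\nabla n)_{jk}:=\pa_jn\cdot\pa_kn$, they satisfy
\begin{gather}
\pa_tn+v\cdot\nabla n=\frac\hbar2\,n\times\Delta n,\label{eq:director}\\
\pa_tv+v\cdot\nabla v+\nabla p=-\kappa\dv(\nabla n\odot\nabla n),\qquad\dv v=0,\label{eq:velocity}
\end{gather}
and they are tied by the Mermin--Ho relation \cite{MH76}
\begin{equation}\label{eq:MH}
\pa_jv_k-\pa_kv_j=\frac\hbar2\,n\cdot(\pa_jn\times\pa_kn).
\end{equation}
Dropping the right-hand side of \eqref{eq:velocity} gives the Euler equations
\begin{equation}\label{eq:Euler}
\pa_tu+\bbp(u\cdot\nabla u)=0,\qquad \bbp u=u,\qquad u(0)=u_0,
\end{equation}
where $\bbp$ is the Leray projection onto divergence-free fields tangent to $\pa\Omega$.

This formal limit meets two obstacles, both visible in \eqref{eq:MH}. First, in three dimensions the vortex lines of $v$ lie in level sets of $n$, so a general $u_0$ is not the velocity of a smooth spinor. Second, a vorticity of order one forces $|\nabla n|\gtrsim\hbar^{-1/2}$. The dispersive term in \eqref{eq:director} is then of order one, and the Sobolev norms of the data diverge as $\hbar\to0$.

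The existing analysis of the ISF is for fixed $\hbar$. Huang and Zhao \cite{HZ21} proved global regularity in $\bbr^3$ for small localized data. Chen, Wang and Wang \cite{CWW26} constructed weak and strong solutions of \eqref{eq:director} with a prescribed velocity. Kim \cite{K26}, whose paper is our starting point, proved local well-posedness of \eqref{eq:ISF} in $H^3$ on simply connected planar domains, and stated the Euler limit as a formal expectation. The existence time obtained there is long if $n_0$ is kept fixed, in which case $v=O(\hbar)$, but it tends to zero with $\hbar$ if the vorticity is of order one. The closest convergence result is Serfaty's theorem \cite{S17} on the scalar Gross--Pitaevskii equation, which is globally well-posed and has no pointwise constraint. She derived \eqref{eq:Euler} from it, for well-prepared data with many vortices, by the modulated energy method (see also \cite{B00,LZ06}). We are not aware of an earlier proof that the ISF approximates Euler flows with vorticity.

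Our first goal is therefore a class of solutions which exist for all time. Let
\[\cX:=\{\psi\in H^1(\Omega;\bbs^3):\bbp v[\psi]=v[\psi]\},\qquad E[\psi]:=\frac{\hbar^2}2\|\nabla\psi\|_{L^2}^2,\qquad S[\psi]_{jk}:=\hbar^2\Re(\pa_j\psi^\dg\pa_k\psi).\]
For unit spinors the stress is $S=v\otimes v+\kappa\nabla n\odot\nabla n$. Let $\cV_T$ be the set of vector fields $\phi\in L^\infty(0,T;W^{1,\infty})$ with $\pa_t\phi\in L^\infty(0,T;L^3)$ and $\bbp\phi=\phi$. Repeated indices are summed.

\begin{definition}\label{def:admissible}
A map $\psi\in C([0,T];L^2)$ with values in $\cX$ is an admissible solution to \eqref{eq:ISF} with data $\psi_0=\psi(0)$ if the following holds for every $t\in[0,T]$. The energy defect $\cD(t):=E[\psi_0]-E[\psi(t)]$ is nonnegative,
\begin{equation}\label{weak:n}
\Big[\int_\Omega n\cdot\zeta\Big]_0^t=\int_0^t\!\!\int_\Omega n\cdot\pa_t\zeta+\Big(v_jn+\frac\hbar2\pa_jn\times n\Big)\cdot\pa_j\zeta
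\end{equation}
for all $\zeta\in C^1([0,T]\times\bar\Omega;\bbr^3)$, and for all $\phi\in\cV_T$,
\begin{equation}\label{weak:v}
\bigg|\Big[\int_\Omega v\cdot\phi\Big]_0^t-\int_0^t\!\!\int_\Omega\big(v\cdot\pa_t\phi+S:\nabla\phi\big)\bigg|\le2\int_0^t\|\nabla\phi\|_{L^\infty}\cD\,ds.
\end{equation}
\end{definition}

The identity \eqref{weak:n} is the weak form of \eqref{eq:ISF} with the multiplier eliminated, and it holds without any defect. The extra condition \eqref{weak:v} is modeled on dissipative and energy-variational solutions \cite{L96,EL24,LR22}. Smooth solutions and the strong solutions of \cite{K26} are admissible (Remark \ref{rem:consistent}).

\begin{theorem}\label{thm:weak}
For every $\psi_0\in\cX$ there is a map $\psi:[0,\infty)\to\cX$ which is an admissible solution with data $\psi_0$ on every interval $[0,T]$. If \eqref{eq:ISF} has a solution $\tilde\psi\in C^\infty([0,T]\times\bar\Omega)$ with the same data, then every admissible solution on $[0,T]$ has the form $e^{\ii\theta(t)}\tilde\psi$.
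\end{theorem}

The second result says that the ISF reaches every Lipschitz Euler flow, whatever its helicity or the topology of its vortex lines. We compare a unit spinor with a vector field by means of the modulated energy
\begin{equation}\label{def:modulated}
\cE[\psi|u]:=\frac12\|(\hbar\nabla-\ii u)\psi\|_{L^2}^2=\frac12\|v-u\|_{L^2}^2+\frac\kappa2\|\nabla n\|_{L^2}^2.
\end{equation}

\begin{theorem}\label{thm:euler}
Let $T>0$ and let $u\in\cV_T$ solve \eqref{eq:Euler}.
\begin{enumerate}
\item Every admissible solution on $[0,T]$ satisfies
\[\cE[\psi(t)|u(t)]+\cD(t)\le\cE[\psi_0|u_0]\exp\Big(2\int_0^t\|\nabla u\|_{L^\infty}ds\Big).\]
\item There are smooth data $\psi_0^\hbar\in\cX$ with $\pa_\nu\psi^\hbar_0=0$, constructed from $u_0$ alone, such that all admissible solutions with these data satisfy
\begin{equation}\label{est:L2rate}
\sup_{0\le t\le T}\big(\|v^\hbar(t)-u(t)\|_{L^2}+\hbar\|\nabla n^\hbar(t)\|_{L^2}\big)\le C\sqrt\hbar.
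\end{equation}
\item If $u$ is smooth, the same solutions satisfy, for every $\phi\in C^2(\bar\Omega;\bbr^d)$,
\[\sup_{0\le t\le T}\Big|\int_\Omega(v^\hbar(t)-u(t))\cdot\phi\,dx\Big|\le C\hbar\|\phi\|_{C^2}.\]
\end{enumerate}
The constants depend only on $\Omega$, $T$ and $u$.
\end{theorem}

The third result shows that on the torus the limit is reached through classical solutions, for a time that does not shrink with $\hbar$, and it identifies the exact size of the error.

\begin{theorem}\label{thm:smooth}
Let $\Omega=\bbt^d$ and $0<\alpha<1$, and let $u\in L^\infty(0,T;C^{1,\alpha})$ solve \eqref{eq:Euler}. Let $\psi_0^\hbar\in\cX$ be smooth data with
\begin{equation}\label{hyp:smooth}
\|v^\hbar_0-u_0\|_{C^\alpha}\le M_0\hbar^{(1-\alpha)/2},\qquad\|\nabla^kn_0^\hbar\|_{L^\infty}\le M_0\hbar^{-k/2}\quad(1\le k\le19).
\end{equation}
The data of Theorem \ref{thm:euler} satisfy these bounds for some $M_0$. There are $T_*\in(0,T]$ and $C$, independent of $\hbar$, such that \eqref{eq:ISF} has a smooth solution on $[0,T_*]$, and on this interval
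\begin{equation}\label{est:upper}
\|\nabla v^\hbar(t)\|_{L^\infty}\le C,\qquad\|v^\hbar(t)-u(t)\|_{C^\alpha}\le C\hbar^{(1-\alpha)/2}.
\end{equation}
Moreover, if $t\le T_*$ and $\curl u(t)\not\equiv0$, there is $c>0$ such that at time $t$, for all small $\hbar$,
\begin{equation}\label{est:lower}
\|v^\hbar-u\|_{L^1}\ge c\sqrt\hbar,\qquad\|v^\hbar-u\|_{C^\alpha}\ge c\hbar^{(1-\alpha)/2},\qquad\|\curl(v^\hbar-u)\|_{L^1}\ge c.
\end{equation}
\end{theorem}

\begin{remark}
The data must be prepared: it is not enough that $v_0^\hbar=u_0$ and that the energy is bounded. On $\bbt^d$, let $\Psi$ be the local smooth solution with $\hbar=1$ (Lemma \ref{lem:local}) and data $(\cos\theta,\sin\theta)$, where $\theta=\sin x_1+\sin2x_2$. Its velocity vanishes initially, but $\pa_tv(0)=-\bbp(\Delta\theta\nabla\theta)\ne0$. For $\hbar=1/m$, $m\in\mathbb N$, the spinor $\Psi(mt,mx)$ solves \eqref{eq:ISF} with $v_0^\hbar=0$ and fixed energy. Its velocity reaches order one in $L^2$ within a time $O(\hbar)$.
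\end{remark}

\begin{remark}
We do not prove that the solutions remain smooth after $T_*$; from then on, convergence is given by Theorem \ref{thm:euler}. If $\Psi$ is any smooth periodic solution with $\hbar=1$, then $\Psi(t,mx)$ solves \eqref{eq:ISF} with $\hbar=m^{-2}$ and satisfies \eqref{hyp:smooth} with $u=0$. Hence Theorem \ref{thm:smooth} with $T_*=T$ would imply global regularity of the ISF for all smooth periodic data.
\end{remark}

The stability estimate in Theorem \ref{thm:euler} (1) follows the usual modulated energy computation, and the main work lies in the two obstacles above. For the first, we superpose plane waves localized at the scale $\sqrt\hbar$, and keep the sum away from zero by the coloring argument of Donaldson \cite{D96}. Two components suffice because $d<\dim_\bbr\bbc^2$. Functionals of the type \eqref{def:modulated} were minimized numerically for the same purpose in \cite{CKPS17}. For the second, we rescale to a large-data Schr\"odinger map problem on a torus of size $\hbar^{-1/2}$. There Sobolev norms grow with the volume, while uniformly local Sobolev norms are not propagated even by $e^{\ii t\Delta}$ (see \cite{DSS20} for the difficulties caused by non-decaying data). We use instead the inverse of a covariant harmonic oscillator centered at a fluid particle, and take the supremum over all particles.

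Section \ref{sec:2} derives the balance laws. In Section \ref{sec:3} we regularize \eqref{eq:ISF} and prove Theorem \ref{thm:weak}. Section \ref{sec:4} constructs the data and proves Theorem \ref{thm:euler}. Section \ref{sec:5} contains the estimates for the rescaled system, from which Theorem \ref{thm:smooth} is deduced in Section \ref{sec:6}.

\section{Derivation of the balance laws}\label{sec:2}

We set $\bbq:=I-\bbp$, and recall that $\bbp$ is bounded on $L^q$ for $1<q<\infty$ and on $C^{k,\alpha}(\bar\Omega)$. We use the notation $v$, $n$, $S$ also for spinors which are not of unit length, and write $\rho:=|\psi|^2=|n|$. For $\rho\equiv1$, the next lemma can be found in \cite[Sections 2 and 5.2]{K26}.

\begin{lemma}\label{lem:algebra}
For $\psi\in H^1(\Omega;\bbc^2)$ we have, almost everywhere,
\begin{equation}\label{id:currents}
\rho\,\hbar\Im(\psi^\dg\sigma\pa_j\psi)=v_jn+\frac\hbar2\pa_jn\times n,\qquad\rho S=v\otimes v+\kappa\nabla n\odot\nabla n.
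\end{equation}
If $\rho\equiv1$, then \eqref{eq:MH} holds in distributions, and at each point the vectors $R\in\bbc^2$ with $\Re(\psi^\dg\sigma R)=0$ are the real multiples of $\ii\psi$.
\end{lemma}

\begin{proof}
By density, $\pa_jv_k-\pa_kv_j=2\hbar\Im(\pa_j\psi^\dg\pa_k\psi)$, so all the claims are pointwise. They are covariant under $SU(2)$. We may thus assume that $\psi=(r,0)$ with $r\ge0$ at the given point, and write $\pa_j\psi=(a_j,b_j)$. Then
\[n=(0,0,r^2),\quad\pa_jn=2r(\Re b_j,\Im b_j,\Re a_j),\quad v_j=\hbar r\Im a_j,\quad\psi^\dg\sigma R=r(R_2,-\ii R_2,R_1),\]
and $\Re a_j=0$ if $\rho\equiv1$. The claims follow by substitution.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $\chi\in H^1(\Omega;\bbs^3)$.
\begin{enumerate}
\item If $\theta\in H^1$ has mean zero and $\hbar\nabla\theta=\bbq v[\chi]$, then $e^{-\ii\theta}\chi\in\cX$ has director $n[\chi]$ and velocity $\bbp v[\chi]$.
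\item If $\psi\in H^1(\Omega;\bbs^3)$ has the same director and velocity as $\chi$, the two differ by a constant phase.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in H^1(\Omega;\bbs^1)$ we have $n[\lambda\chi]=n[\chi]$ and $v[\lambda\chi]=v[\chi]-\ii\hbar\bar\lambda\nabla\lambda$. This gives (1). In (2), the identity $\psi\psi^\dg=\frac12(I+n\cdot\sigma)=\chi\chi^\dg$ gives $\psi=\lambda\chi$ with $\lambda=\chi^\dg\psi$, and then $\nabla\lambda=0$.
\end{proof}

\begin{lemma}\label{lem:balance}
Let $\psi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$, with $\pa_t\psi\in L^2L^2$ and $\pa_\nu\psi=0$, satisfy
\[\ii\hbar\pa_t\psi+\frac{\hbar^2}2\Delta\psi=p\psi+f,\]
where $p$ is real and $f\in L^2L^2$. For every Hermitian matrix $A$, scalar $\zeta\in C^1([0,T]\times\bar\Omega)$ and $\phi\in\cV_T$,
\begin{align}
\Big[\int_\Omega\psi^\dg A\psi\,\zeta\Big]_0^t&=\int_0^t\!\!\int_\Omega\psi^\dg A\psi\,\pa_t\zeta+\hbar\Im(\psi^\dg A\pa_j\psi)\pa_j\zeta+\frac2\hbar\Im(\psi^\dg Af)\zeta,\label{bal:spin}\\
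\Big[\int_\Omega v\cdot\phi\Big]_0^t&=\int_0^t\!\!\int_\Omega v\cdot\pa_t\phi+S:\nabla\phi+p\,\phi\cdot\nabla\rho+2\Re(f^\dg\phi\cdot\nabla\psi).\label{bal:momentum}
\end{align}
\end{lemma}

\begin{proof}
The equation gives $\pa_t(\psi^\dg A\psi)=-\hbar\pa_j\Im(\psi^\dg A\pa_j\psi)+\frac2\hbar\Im(\psi^\dg Af)$, which is \eqref{bal:spin}. The operator $\phi\cdot\nabla$ is skew-symmetric on $H^1$. After a mollification in time we therefore obtain
\begin{align*}
\frac d{dt}\int_\Omega v\cdot\phi-\int_\Omega v\cdot\pa_t\phi&=2\hbar\Im\int_\Omega\pa_t\psi^\dg\,\phi\cdot\nabla\psi\\
&=-\hbar^2\Re\int_\Omega\Delta\psi^\dg\,\phi\cdot\nabla\psi+2\Re\int_\Omega(p\psi+f)^\dg\phi\cdot\nabla\psi.
\end{align*}
Since $\pa_\nu\psi=0$ and $\int_\Omega\phi\cdot\nabla|\nabla\psi|^2=0$, the first term in the last line equals $\int_\Omega S:\nabla\phi$.
\end{proof}

\begin{remark}\label{rem:consistent}
A solution of \eqref{eq:ISF} with the regularity in Lemma \ref{lem:balance} conserves $E$, as one sees by testing with $\pa_t\psi$. By Lemmas \ref{lem:algebra} and \ref{lem:balance}, it is admissible with $\cD=0$. Conversely, let $\psi$ be smooth, with values in $\cX$, and satisfy \eqref{weak:n}. Then \eqref{eq:director} holds and $\pa_\nu n=0$, so that $\pa_\nu\psi=0$ by \eqref{id:currents}. As in \cite{K26}, the residual $R=\pa_t\psi-\frac{\ii\hbar}2\Delta\psi$ satisfies
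\[2\Re(\psi^\dg\sigma R)=\pa_tn+v\cdot\nabla n-\frac\hbar2n\times\Delta n=0.\]
Hence $\psi$ solves \eqref{eq:ISF} with a real $p$.
\end{remark}

\section{Regularization of \eqref{eq:ISF} and proof of Theorem \ref{thm:weak}}\label{sec:3}

In this section $\hbar$ is fixed and $E_0:=E[\psi_0]$.

\subsection{Approximated system}
We penalize the constraint and add damping, as was done for the Landau--Lifshitz equation in \cite{AS92}. We do this at the level of the spinor, which keeps the momentum balance available. For $\delta\in(0,1)$, consider
\begin{equation}\label{eq:regularized}
\ii\hbar\pa_t\psi^\delta+\frac{\hbar^2}2\Delta\psi^\delta=\frac{\rho^\delta-1}\delta\psi^\delta+\delta\hbar\pa_t\psi^\delta,\qquad\pa_\nu\psi^\delta=0,\qquad\psi^\delta(0)=\psi_0.
\end{equation}
We use the Galerkin method with Neumann eigenfunctions and test with the time derivative. Since $H^1\subset L^4$ compactly, this gives a global solution such that, for all $t$,
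\begin{equation}\label{est:energy}
E[\psi^\delta(t)]+\frac1{2\delta}\|\rho^\delta(t)-1\|_{L^2}^2+2\delta\hbar\int_0^t\|\pa_t\psi^\delta\|_{L^2}^2\,ds\le E_0.
\end{equation}
As $H^1\subset L^6$, the equation yields $\psi^\delta\in L^2(0,T;H^2)$ for every $T$. Lemma \ref{lem:balance} thus applies with $p=(\rho^\delta-1)/\delta$ and $f=\delta\hbar\pa_t\psi^\delta$. The term containing $p$ in \eqref{bal:momentum} vanishes, because $p\nabla\rho^\delta$ is a gradient. By \eqref{est:energy}, $f\to0$ in $L^2L^2$ and $\rho^\delta\to1$ in $L^\infty L^2$. Moreover, $v^\delta$, $\nabla n^\delta$ and $\Im((\psi^\delta)^\dg\sigma\nabla\psi^\delta)$ are bounded in $L^\infty L^{3/2}$.

\subsection{Existence of the solution}
We do not have compactness in time for $\psi^\delta$ itself, so we pass to the limit in $n^\delta$ and $\bbp v^\delta$ and rebuild the spinor afterwards.

\medskip\noindent$\bullet$ (Compactness): By Lemma \ref{lem:balance}, the integrals of $n^\delta$ and $\bbp v^\delta$ against a fixed smooth field are equicontinuous in $t$. By the Arzel\`a--Ascoli theorem and the compact embedding $W^{1,3/2}\subset L^2$, along a subsequence and for every $t$,
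\[n^\delta(t)\to n(t)\ \mbox{ in }L^2,\qquad\bbp v^\delta(t)\rightharpoonup v(t)\ \mbox{ in }L^{3/2},\]
and the limits are weakly continuous in $t$. By \eqref{bal:spin} with $A=I$, every weak limit of $v^\delta$ in $L^{3/2}((0,T)\times\Omega)$ annihilates gradients. Hence $v^\delta\rightharpoonup v$ in that space, and also $\nabla n^\delta\rightharpoonup\nabla n$.

\medskip\noindent$\bullet$ (Construction of $\psi$): Fix $t$, and let $\chi$ be a weak $H^1$-limit point of $\psi^\delta(t)$. Then $|\chi|=1$, $n[\chi]=n(t)$ and $\bbp v[\chi]=v(t)$. Lemma \ref{lem:gauge} (1) gives $\psi(t)\in\cX$ with director $n(t)$ and velocity $v(t)$, and $E[\psi(t)]\le E[\chi]\le E_0$ by \eqref{id:currents}. As $s\to t$, every weak $H^1$-limit point of $\psi(s)$ has director $n(t)$ and velocity $v(t)$. By Lemma \ref{lem:gauge} (2), $\psi$ is therefore continuous in $L^2$ modulo constant phases. Choose $0=t_0<t_1<\cdots\to\infty$ such that $\int_\Omega\psi(t_i)^\dg\psi(t)\ne0$ on $[t_i,t_{i+1}]$. Starting from $\psi(0)=\psi_0$, fix the phases so that these integrals are positive. Then $\psi\in C([0,\infty);L^2)$.

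\medskip\noindent$\bullet$ (Verification of \eqref{weak:n}): Let $g^\delta:=(\rho^\delta)^{-1/2}$ where $\rho^\delta\ge\frac12$, and $g^\delta:=0$ elsewhere. The sequences $g^\delta$ and $(g^\delta)^2n^\delta$ are bounded and converge in measure to $1$ and $n$. Multiplying the first identity in \eqref{id:currents} by $(g^\delta)^2$, we find
\[\hbar\Im((\psi^\delta)^\dg\sigma\pa_j\psi^\delta)\rightharpoonup v_jn+\frac\hbar2\pa_jn\times n\quad\mbox{in }L^1((0,T)\times\Omega).\]
Now \eqref{bal:spin} with $A=\sigma_1,\sigma_2,\sigma_3$ gives \eqref{weak:n}.

\medskip\noindent$\bullet$ (Verification of \eqref{weak:v}): By \eqref{bal:momentum},
\[\int_0^t\!\!\int_\Omega S^\delta:\nabla\phi\to L:=\Big[\int_\Omega v\cdot\phi\Big]_0^t-\int_0^t\!\!\int_\Omega v\cdot\pa_t\phi.\]
By \eqref{id:currents}, $S^\delta\ge(g^\delta)^2(v^\delta\otimes v^\delta+\kappa\nabla n^\delta\odot\nabla n^\delta)$ as quadratic forms. In particular $g^\delta v^\delta$ and $g^\delta\nabla n^\delta$ are bounded in $L^2L^2$, so they converge weakly there to $v$ and $\nabla n$. Put $\lambda(s):=\|\nabla\phi(s)\|_{L^\infty}$. The matrices $\lambda I\pm\nabla\phi$ have nonnegative symmetric part. Lower semicontinuity and \eqref{est:energy} then give
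\[\int_0^t\!\!\int_\Omega S:(\lambda I\pm\nabla\phi)\le\liminf_{\delta\to0}\int_0^t\!\!\int_\Omega S^\delta:(\lambda I\pm\nabla\phi)\le2E_0\int_0^t\lambda\,ds\pm L.\]
Since $\int_\Omega S:I=2E_0-2\cD$, these two inequalities are \eqref{weak:v}.

\subsection{Weak--strong uniqueness}
Let $\psi$ be admissible, and let $\tilde n,\tilde v$ be the director and velocity of the smooth solution $\tilde\psi$. Put $z:=n-\tilde n$ and $w:=v-\tilde v$. As $E[\tilde\psi(t)]=E_0$,
\[F:=\frac12\|w\|_{L^2}^2+\frac\kappa2\|\nabla z\|_{L^2}^2+\cD=2E_0-\int_\Omega v\cdot\tilde v+\kappa\int_\Omega n\cdot\Delta\tilde n.\]
We use \eqref{weak:v} with $\phi=\tilde v$, \eqref{weak:n} with $\zeta=\Delta\tilde n$, and \eqref{eq:velocity} for $\tilde v$. This gives
\[F(t)\le\int_0^t\Big(2\|\nabla\tilde v\|_{L^\infty}\cD-\int_\Omega w\otimes w:\nabla\tilde v+\kappa K\Big)ds,\]
where
\[K:=\int_\Omega-\Delta\tilde n\cdot(v\cdot\nabla z)-\nabla n\odot\nabla n:\nabla\tilde v-\nabla n:\nabla\pa_t\tilde n+\frac\hbar2(\pa_jn\times n)\cdot\pa_j\Delta\tilde n.\]
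Suppose for a moment that $n$ is an arbitrary smooth $\bbr^3$-valued field with $\pa_\nu n=0$. Integrating by parts and using \eqref{eq:director} for $\tilde n$, we get
\begin{align*}
K&=\int_\Omega-\Delta\tilde n\cdot(v\cdot\nabla z)+\Delta n\cdot(\tilde v\cdot\nabla z)+\frac\hbar2z\cdot(\Delta z\times\Delta\tilde n)\\
&=\int_\Omega-\Delta\tilde n\cdot(w\cdot\nabla z)-\nabla z\odot\nabla z:\nabla\tilde v+\frac\hbar2(\pa_jz\times z)\cdot\pa_j\Delta\tilde n.
\end{align*}
By density, the last expression equals $K$ for every $n\in H^1$. Next, $\frac12\|z\|_{L^2}^2=|\Omega|-\int_\Omega n\cdot\tilde n$, so \eqref{weak:n} with $\zeta=\tilde n$ gives
\[\frac12\|z(t)\|_{L^2}^2=-\int_0^t\!\!\int_\Omega\Big(z\cdot(w\cdot\nabla\tilde n)+\frac\hbar2\pa_jz\cdot(z\times\pa_j\tilde n)\Big).\]
Thus $F+\|z\|_{L^2}^2\le C\int_0^t(F+\|z\|_{L^2}^2)\,ds$, and $w=z=0$ by Gr\"onwall's inequality. Lemma \ref{lem:gauge} (2) completes the proof of Theorem \ref{thm:weak}.

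\section{Proof of Theorem \ref{thm:euler}}\label{sec:4}

\subsection{Construction of $\psi_0^\hbar$}

\begin{proposition}\label{prop:data}
Let $u_0=\bbp u_0\in W^{1,\infty}(\Omega)$. For each $\hbar$ there is $\psi_0\in\cX\cap C^\infty(\bar\Omega)$ with $\pa_\nu\psi_0=0$ such that
\begin{equation}\label{est:data}
\cE[\psi_0|u_0]\le C\hbar,\qquad\Big|\int_\Omega(v[\psi_0]-u_0)\cdot\phi\Big|\le C\hbar\|\phi\|_{C^1}\quad\mbox{whenever }\bbp\phi=\phi.
\end{equation}
If $\Omega=\bbt^d$, then \eqref{hyp:smooth} also holds for each $\alpha\in(0,1)$. All constants are independent of $\hbar$.
\end{proposition}

\begin{proof}
If $\Omega$ is a bounded domain, we place it in a torus of side at least $2\pi$ and extend $u_0$ to a Lipschitz field, which need not be divergence-free. Divide the torus into cubes $Q_k$ with centers $x_k$ and side $\ell\in[\frac12\sqrt\hbar,\sqrt\hbar]$, with an even number of cubes in each direction. Color them with $2^d$ colors by the parities of their coordinates. Doubled cubes $2Q_k$ of the same color then have disjoint interiors. Let $\chi_k$ be a rescaled copy of a fixed cutoff with values in $[0,1]$, equal to $1$ on $Q_k$ and supported inside $2Q_k$. On $2Q_k$, set
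\[e_k(x):=\exp\big(\ii u_0(x_k)\cdot(x-x_k)/\hbar\big).\]
For neighboring cubes, $|u_0(x_k)-u_0(x_l)|/\hbar\le C\ell/\hbar\le C/\ell$. Hence every sum $\Phi=\sum_lc_l\chi_le_l$, with $c_l\in\bbc^2$ and $|c_l|\le1$, satisfies
\begin{equation}\label{est:packet}
\|\nabla^m(\bar e_k\Phi)\|_{L^\infty(Q_k)}\le C_m\ell^{-m}\qquad(m\ge0).
\end{equation}

\medskip\noindent$\bullet$ (Avoiding the origin): We choose the $c_k$ one color at a time, starting from $\Phi=0$ and $\gamma=1$. Suppose that $|\Phi|\ge2\gamma$ on the cubes already treated, and let $Q_k$ have the next color. By \eqref{est:packet}, for $r\le1$ the set $(\bar e_k\Phi)(Q_k)\subset\bbc^2=\bbr^4$ is covered by $Cr^{-d}$ balls of radius $r$. Its $r$-neighborhood thus has volume at most $Cr^{4-d}\le Cr$. For $r=c\gamma^4$, with $c\le1$ small, this is less than the volume of a ball of radius $\gamma$. So there is $c_k$ with
\[|c_k|\le\gamma,\qquad|\bar e_k\Phi+c_k|\ge r\ \mbox{ on }Q_k.\]
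Add the terms $c_k\chi_ke_k$ of this color to $\Phi$. Their supports are disjoint, so the new sum has modulus at least $r$ on the new cubes and at least $\gamma\ge r$ on the old ones. We continue with $r/2$ in place of $\gamma$. After $2^d$ steps, $|\Phi|$ has a positive lower bound independent of $\hbar$. Consequently
\[\Phi/|\Phi|=e_k(x)\,g_k(y)\ \mbox{ on }Q_k,\qquad y:=(x-x_k)/\ell\in[-\tfrac12,\tfrac12]^d,\]
where the maps $g_k$ take values in $\bbs^3$ and are bounded in every $C^m$, uniformly in $k$ and $\hbar$.

\medskip\noindent$\bullet$ (Correcting the momentum): Fix a smooth map $\Theta$ of $[-\frac12,\frac12]^d$ to itself which is the identity near the boundary and vanishes for $|y|\le\frac14$. Fix a smooth $b\not\equiv0$, supported in $|y|<\frac14$, with $0\le b\le\frac12$. Choose $h_k\in\bbs^3$ with $h_k^\dg g_k(0)=0$, and for $\xi_k\in\bbr^d$ set
\[\tilde g_k:=\sqrt{1-b^2}\,g_k\circ\Theta+b\,e^{\ii\xi_k\cdot y}h_k.\]
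Then $\tilde\psi:=e_k\tilde g_k$ on $Q_k$ defines a smooth unit spinor on the torus. Its velocity on $Q_k$ is
\[\tilde v=u_0(x_k)+\frac\hbar\ell\Big(\Im\big((g_k\circ\Theta)^\dg\nabla_y(g_k\circ\Theta)\big)+b^2\xi_k\Big).\]
We choose $\xi_k$ so that $\int_{Q_k}(\tilde v-u_0)=0$. Since $\ell^2\le\hbar$, we have $|\xi_k|\le C$. Therefore
\begin{equation}\label{est:pointwise}
|\tilde v-u_0|\le C\sqrt\hbar,\qquad|\nabla\tilde v|\le C,\qquad|\nabla^mn[\tilde\psi]|\le C_m\hbar^{-m/2}.
\end{equation}
This gives the first bound in \eqref{est:data} for $\tilde\psi$. For the second, we replace $\phi$ by $\phi-\phi(x_k)$ on each cube contained in $\Omega$, and note that the cubes meeting $\pa\Omega$ have total volume $O(\ell)$.

\medskip\noindent$\bullet$ (Boundary condition and incompressibility): If $\pa\Omega\ne\emptyset$, use coordinates $(x',r)$ near $\pa\Omega$, where $x'$ is the nearest boundary point and $r$ is the distance to it. Compose $\tilde\psi$ with $(x',r)\mapsto(x',r\beta(r/\lambda))$, where $0\le\beta\le1$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The result satisfies the Neumann condition and tends to $\tilde\psi$ in $H^1(\Omega)$ as $\lambda\to0$. It thus still satisfies \eqref{est:data} if $\lambda=\lambda(\hbar)$ is small, and we again call it $\tilde\psi$.

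Finally, let $\psi_0:=e^{-\ii\theta}\tilde\psi$ as in Lemma \ref{lem:gauge} (1). The function $\theta$ is smooth, and $\hbar\pa_\nu\theta=\tilde v\cdot\nu=0$. The director is unchanged and $v[\psi_0]-u_0=\bbp(\tilde v-u_0)$, so \eqref{est:data} persists. On $\bbt^d$, \eqref{hyp:smooth} follows from \eqref{est:pointwise}, interpolation, and the boundedness of $\bbp$ on $C^\alpha$.
\end{proof}

\subsection{Convergence of the velocity}
Let $\psi$ be admissible and $w:=v-u$. Since $u$ conserves its $L^2$-norm,
\[G(t):=\cE[\psi(t)|u(t)]+\cD(t)=E[\psi_0]-\int_\Omega v(t)\cdot u(t)+\frac12\|u_0\|_{L^2}^2.\]
By \eqref{eq:Euler} and $\int_\Omega u\cdot(w\cdot\nabla u)=0$,
\[\int_\Omega\big(v\cdot\pa_tu+S:\nabla u\big)=\int_\Omega(w\otimes w+\kappa\nabla n\odot\nabla n):\nabla u.\]
Hence \eqref{weak:v} with $\phi=u$ gives $G(t)\le G(0)+2\int_0^t\|\nabla u\|_{L^\infty}G\,ds$. Gr\"onwall's inequality proves (1), and Proposition \ref{prop:data} then gives (2).

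For (3), subtract the weak form of \eqref{eq:Euler} from \eqref{weak:v}. For $\varphi\in\cV_T$ we obtain
\begin{equation}\label{est:duality}
\bigg|\Big[\int_\Omega w\cdot\varphi\Big]_0^t-\int_0^t\!\!\int_\Omega w\cdot(\pa_t\varphi+u\cdot\nabla\varphi-\varphi_j\nabla u_j)\bigg|\le2\int_0^t\|\nabla\varphi\|_{L^\infty}G\,ds.
\end{equation}
Fix $t$, and let $\varphi$ solve
\[\pa_t\varphi+u\cdot\nabla\varphi-\varphi\cdot\nabla u=\bbp(\varphi_j\nabla u_j-\varphi\cdot\nabla u),\qquad\varphi(t)=\bbp\phi.\]
The solution operator of the left-hand side is the push-forward by the flow of $u$. This flow consists of smooth volume-preserving diffeomorphisms of $\bar\Omega$, so it acts boundedly on $\{\varphi\in C^{1,1/2}:\bbp\varphi=\varphi\}$. The right-hand side is a bounded operator on the same space. Duhamel's formula and Picard iteration therefore give a solution $\varphi\in\cV_T$ with $\|\varphi\|_{L^\infty C^{1,1/2}}\le C\|\phi\|_{C^2}$. For this $\varphi$ the double integral in \eqref{est:duality} vanishes, since $\bbp w=w$. Now $G\le C\hbar$ and the second bound in \eqref{est:data} give (3). This completes the proof of Theorem \ref{thm:euler}.

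\begin{remark}
No choice of spinors improves the order in \eqref{est:L2rate} when $\curl u_0\not\equiv0$. Indeed, \eqref{eq:MH} gives $\hbar|\curl v|\le\kappa|\nabla n|^2$. So for $\zeta\in C_c^\infty(\Omega)$ with $|\zeta|\le1$,
\[2\cE[\psi|u_0]\ge\|v-u_0\|_{L^2}^2+\hbar\int_\Omega\curl v\cdot\zeta\ge\hbar\int_\Omega\curl u_0\cdot\zeta-C\hbar^2\|\nabla\zeta\|_{L^2}^2.\]
Thus $\liminf_{\hbar\to0}\,2\hbar^{-1}\inf_\psi\cE[\psi|u_0]\ge\|\curl u_0\|_{L^1}$.
\end{remark}

\section{Uniform-in-$\hbar$ estimates for the rescaled system}\label{sec:5}

From now on $\Omega=\bbt^d$. We rescale space but not time:
\[\e:=\sqrt{\hbar/2},\qquad N(t,y):=n(t,\e y),\qquad V(t,y):=\e^{-1}v(t,\e y).\]
The spinor $\psi(t,\e y)$ solves \eqref{eq:ISF} with $2$ in place of $\hbar$, and $N,V$ are its director and velocity. They are functions on $\bbr^d$ with period $2\pi/\e$. They solve the case $\eta=0$ of
\begin{equation}\label{eq:rescaled}
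\begin{gathered}
\pa_tN+V\cdot\nabla N=N\times\Delta N+\eta(\Delta N+|\nabla N|^2N),\\
V_k=\bar V_k+\Delta^{-1}\pa_j\omega_{jk},\qquad\omega_{jk}:=N\cdot(\pa_jN\times\pa_kN),
\end{gathered}
\end{equation}
where $\bar V$ is the mean of the initial velocity. Note that $\dv V=0$, because $\omega$ is antisymmetric. The parameter $\eta\in[0,1]$ is needed only for local existence.

\subsection{Preliminaries}
As in \cite{DW01,M07}, we use covariant derivatives. Let $N$ be a smooth solution of \eqref{eq:rescaled} with $|N|=1$. For an $\bbr^3$-valued function $f$ and $\mu\in\{t,1,\dots,d\}$, set
\[D_\mu f:=\pa_\mu f+(\pa_\mu N\cdot f)N-(N\cdot f)\pa_\mu N,\qquad Jf:=N\times f.\]
The matrices $D_\mu-\pa_\mu$ and $J$ are skew-symmetric. We have $D_\mu N=0$, and on tangent fields $D$ is the pull-back of the Levi-Civita connection of $\bbs^2$. Hence
\[[D_\mu,J]=0,\qquad D_\mu\pa_\lambda N=D_\lambda\pa_\mu N,\qquad[D_\mu,D_\lambda]=R(\pa_\mu N,\pa_\lambda N),\]
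where $R(a,b)f:=(b\cdot f)a-(a\cdot f)b$. We write $R_{jk}:=R(\pa_jN,\pa_kN)$ and
\[\cL:=D_t+V_kD_k-(J+\eta)D_kD_k.\]
For a list $I=(i_1,\dots,i_m)$ of spatial indices, $z_I$ stands for the fields $D_{i_1}\cdots D_{i_m}\pa_jN$, $1\le j\le d$, and $|I|:=m$. We also set
\[U':=(N,\nabla N),\qquad U:=(N,\nabla N,\nabla V).\]
The symbol $\cP_m(U)$ denotes a polynomial in $U$ and its spatial derivatives, in each monomial of which at most $m$ derivatives in total fall on $U$. Its degree and coefficients are bounded in terms of $m$ only. We define $\cP_m(U')$ in the same way, and put $\cP_{-1}:=0$. The point of the next lemma is that $V$ itself, which is of size $\e^{-1}$, does not appear on the right-hand sides.

\begin{lemma}\label{lem:structure}
We have
\[[\cL,D_j]=\cP_0(U)\nabla+\cP_1(U),\qquad z_I=\pa^I\nabla N+\cP_{|I|-1}(U'),\qquad\cL z_I=\cP_{|I|}(U).\]
\end{lemma}

\begin{proof}
The equation reads $\pa_tN+V_k\pa_kN=(J+\eta)D_k\pa_kN$. Therefore
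\[[\cL,D_j]f=R\big((J+\eta)D_k\pa_kN,\pa_jN\big)f-(\pa_jV_k)D_kf-(J+\eta)\big(D_k(R_{kj}f)+R_{kj}D_kf\big),\]
which is the first claim. The second follows from $D_j=\pa_j+\cP_0(U')$. Applying $D_j$ to the equation gives
\[\cL\pa_jN=-(\pa_jV_k)\pa_kN+(J+\eta)R_{jk}\pa_kN=\cP_0(U).\]
The third claim now follows by induction from $\cL D_jz_I=D_j\cL z_I+[\cL,D_j]z_I$.
\end{proof}

\subsection{Local existence}
The next lemma is for fixed $\hbar$, and the constants in its proof may depend on the period.

\begin{lemma}\label{lem:local}
For smooth $\psi_0\in\cX$, the system \eqref{eq:ISF} on $\bbt^d$ has a local smooth solution. It can be continued as long as $\|\nabla N\|_{W^{4,\infty}}$ stays bounded.
\end{lemma}

\begin{proof}
\noindent$\bullet$ (The case $\eta>0$): We write $N\times\Delta N=\pa_j(N\times\pa_jN)$, integrate by parts once, and use the Moser product and commutator estimates. This gives, for the Fourier--Galerkin approximations of \eqref{eq:rescaled} and every integer $s\ge3$,
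\[\frac d{dt}\|N\|_{H^s}^2+\eta\|\nabla N\|_{H^s}^2\le C(\eta,s,\|N\|_{H^3})\|N\|_{H^s}^2.\]
Hence a smooth solution exists and continues while its $H^3$-norm is bounded. The function $q=|N|^2-1$ solves $\pa_tq+V\cdot\nabla q=\eta\Delta q+2\eta|\nabla N|^2q$ with zero data, so $|N|=1$.

\medskip\noindent$\bullet$ (The limit $\eta\to0$): Let $G_k:=1+\sum_{|I|\le k}\|z_I\|_{L^2}^2$. For $k\ge4$, let $k':=\lfloor k/2\rfloor+2$. Kato's inequality $|\nabla|f||\le|Df|$ and the embeddings $H^1\subset L^6$, $W^{1,6}\subset L^\infty$ give $\|z_I\|_{L^\infty}^2\le CG_{|I|+2}$. By Lemma \ref{lem:structure} and induction, $U'$ is then bounded in $W^{\lfloor k/2\rfloor,\infty}$ by $C(G_{k'})$. In a monomial of $\cP_k$, all factors but one carry at most $\lfloor k/2\rfloor$ derivatives. A second induction, together with $\|\nabla V\|_{H^k}\le C\|\omega\|_{H^k}$, thus gives
\[\|U\|_{H^k}^2\le C(G_{k'})G_k.\]
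The same bound with $k'$ in place of $k$ controls $U$ in $W^{\lfloor k/2\rfloor,\infty}$ by $C(G_{k'})$. Since $\frac12\frac d{dt}\|f\|_{L^2}^2\le\int\cL f\cdot f$, Lemma \ref{lem:structure} yields
\[\frac d{dt}G_k\le C_k(G_{k'})G_k,\]
uniformly in $\eta$. Here $k'=4$ if $k=4$, and $k'<k$ if $k\ge5$. So all the $G_k$ are bounded on a time interval determined by $G_4(0)$. By the Arzel\`a--Ascoli theorem we get a smooth solution with $\eta=0$ on that interval.

\medskip\noindent$\bullet$ (Construction of the spinor): We stay in the rescaled variables, where $\hbar=2$. Let $\Pi:=\frac12(I+N\cdot\sigma)$, and solve $\pa_t\chi=[\pa_t\Pi,\Pi]\chi$ from the initial spinor. Both $\chi\chi^\dg$ and $\Pi$ solve $\pa_tX=[[\pa_t\Pi,\Pi],X]$, so they coincide. Thus $|\chi|=1$, $n[\chi]=N$ and $\chi^\dg\pa_t\chi=0$.

Let $a:=v[\chi]$. By \eqref{eq:MH}, $\pa_ja_k-\pa_ka_j=\omega_{jk}$. Hence $V-\bbp a$ is constant in space and $\omega_{jk}=\pa_jV_k-\pa_kV_j$. The identity \eqref{eq:MH} in the variables $(t,y_j)$ gives
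\[\pa_ta_j=N\cdot(\pa_tN\times\pa_jN)=-V_k(\pa_kV_j-\pa_jV_k)-\Delta N\cdot\pa_jN.\]
The right-hand side is a divergence, so the mean of $a$ remains $\bar V$ and $\bbp a=V$. Lemma \ref{lem:gauge} (1) now gives a smooth spinor with director $N$ and velocity $V$. It solves \eqref{eq:ISF} by Remark \ref{rem:consistent}. The continuation statement follows because $\|\nabla N\|_{W^{4,\infty}}$ controls $G_4$.
\end{proof}

\subsection{A uniformly local norm}
In the rest of this section $\eta=0$, and no constant depends on the period. For $a\in\bbr^d$, let $\Sigma_a$ be the completion of the Schwartz class in the norm
\[\|f\|_{\Sigma_a}:=\sum_{|\beta|+|\gamma|\le2}\|(y-a)^\beta\pa^\gamma f\|_{L^2(\bbr^d)}.\]
It is the domain of the harmonic oscillator $-\Delta+|y-a|^2$. Let $\Sigma_a^*$ be its dual. For a function $g$ which is bounded with all its derivatives, set
\[\|g\|_*:=\sup_{a\in\bbr^d}\|g\|_{\Sigma_a^*},\qquad\|g\|_{X^k}:=\sum_{|\gamma|\le k}\|\pa^\gamma g\|_*.\]
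Informally, $\Sigma^*_a$ measures the part of $g$ at frequency $\xi$ on a ball of radius $1+|\xi|$. This is the distance that such a wave travels in unit time.

\begin{lemma}\label{lem:norm}
The following estimates hold.
\begin{enumerate}
\item $\|g\|_{\Sigma_a^*}\le C\|(1+|y-a|^2)^{-1}g\|_{L^2}\le C\|g\|_{L^\infty}$.
\item $\|bg\|_*\le C\|b\|_{W^{2,\infty}}\|g\|_*$.
\item $\|g\|_{L^\infty}\le C\|g\|_{X^4}$.
\item $\|\pa^\gamma(1-\Delta)^{-1}g\|_*\le C\|g\|_*$ for $|\gamma|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d\le3$, the function $(1+|y|^2)^{-1}$ is in $L^2$, which gives (1). Multiplication by $b$ is bounded on $\Sigma_a$, which gives (2). The Fourier transform is an isomorphism of $\Sigma_0$. Hence Fourier multipliers with symbols in $W^{2,\infty}$ are bounded on each $\Sigma_a$, and (4) follows by duality. Finally, $(1+|\xi|^2)^{-2}\in\Sigma_0$, so the kernel $K$ of $(1-\Delta)^{-2}$ is in $\Sigma_0$. Now (3) follows from $g(a)=\int K(y-a)(1-\Delta)^2g\,dy$.
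\end{proof}

The linear flow propagates this norm without loss of derivatives.

\begin{lemma}\label{lem:linear}
Let $N$ be a smooth solution of \eqref{eq:rescaled} on $[0,T']$, with $T'\le1$ and $\|U(t)\|_{W^{4,\infty}}\le M$. Then every smooth periodic $\bbr^3$-valued function $z$ satisfies
\[\|z(t)\|_*\le C(M)\Big(\|z(0)\|_*+\int_0^t\|\cL z(s)\|_*\,ds\Big).\]
\end{lemma}

\begin{proof}
Let $Y$ be a particle path, $\dot Y=V(t,Y)$, and define
\[\cH(t):=-D_kD_k+|y-Y(t)|^2+1.\]
This operator is symmetric, and $\cH\ge1$. It differs from the harmonic oscillator by a first-order operator with coefficients bounded by $C(M)$. By the Kato--Rellich theorem, $\cH$ is self-adjoint with domain $\Sigma_{Y(t)}$, and $\|\cH f\|_{L^2}$ is equivalent to $\|f\|_{\Sigma_{Y(t)}}$. By duality,
\begin{equation}\label{est:equiv}
C(M)^{-1}\|g\|_{\Sigma_{Y(t)}^*}\le\|\cH^{-1}g\|_{L^2}\le C(M)\|g\|_{\Sigma_{Y(t)}^*}.
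\end{equation}

We next compute $[\cL,\cH]$. By Lemma \ref{lem:structure}, $[\cL,D_kD_k]$ is a second-order operator in $y$ with coefficients $\cP_2(U)$. These are bounded in $W^{2,\infty}$ by $C(M)$. Moreover,
\[[\cL,|y-Y|^2]=2\big(V(t,y)-V(t,Y)\big)\cdot(y-Y)-J\big(4(y-Y)_kD_k+2d\big),\]
and the first term is bounded by $C(M)|y-Y|^2$. The formal adjoint of $[\cL,\cH]$ therefore maps $\Sigma_{Y(t)}$ to $L^2$ with norm at most $C(M)$. Equivalently,
\begin{equation}\label{est:commutator}
\|[\cL,\cH]f\|_{\Sigma^*_{Y(t)}}\le C(M)\|f\|_{L^2}.
\end{equation}

Suppose first that $z$ is compactly supported in $y$, instead of periodic. Put $f:=\cH^{-1}z$. The coefficients of $D$ are smooth and periodic, so commuting $\cH$ with derivatives and powers of $y$ shows that $f$ is smooth in $t$ with values in the Schwartz class. The operators $D_t-\pa_t$, $V_kD_k$ and $JD_kD_k$ are skew-symmetric, and $\cL f=\cH^{-1}(\cL z-[\cL,\cH]f)$. By \eqref{est:equiv} and \eqref{est:commutator},
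\[\frac12\frac d{dt}\|f\|_{L^2}^2=\int_{\bbr^d}\cL f\cdot f\le C(M)\big(\|\cL z\|_{\Sigma^*_{Y(t)}}+\|f\|_{L^2}\big)\|f\|_{L^2}.\]
Gr\"onwall's inequality gives
\begin{equation}\label{est:path}
\|z(t)\|_{\Sigma^*_{Y(t)}}\le C(M)\Big(\|z(0)\|_{\Sigma^*_{Y(0)}}+\int_0^t\|\cL z\|_{\Sigma^*_{Y(s)}}ds\Big).
\end{equation}
For periodic $z$, apply \eqref{est:path} to $z^\lambda:=\beta(y/\lambda)z$, where $\beta\in C_c^\infty$ equals $1$ near the origin. As $\lambda\to\infty$, we have $z^\lambda\to z$ and $\cL z^\lambda\to\cL z$ pointwise and boundedly. By Lemma \ref{lem:norm} (1) and dominated convergence, \eqref{est:path} holds for $z$. Since the endpoint $Y(t)$ can be prescribed arbitrarily, the lemma follows.
\end{proof}

\subsection{The nonlinear estimate}

\begin{proposition}\label{prop:uniform}
Let $N,V$ be the rescaled director and velocity of a smooth solution of \eqref{eq:ISF} on $[0,T']$, with $T'\le1$. Suppose that
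\[\|\nabla N(0)\|_{W^{18,\infty}}\le M,\qquad\sup_{0\le t\le T'}\big(\|\nabla N(t)\|_{W^{12,\infty}}+\|\nabla V(t)\|_{L^\infty}\big)\le M.\]
Then $\|\nabla N(t)\|_{W^{12,\infty}}\le\|\nabla N(0)\|_{W^{12,\infty}}+C(M)t$ on $[0,T']$.
\end{proposition}

\begin{proof}
Since $\Delta V_k=\pa_j\omega_{jk}$, interior elliptic estimates for $V-V(a)$ on the unit ball about each point $a$ give $\|U\|_{W^{11,\infty}}\le C(M)$. In a monomial of $\cP_m$ with $m\le18$, all factors but one carry at most $9$ derivatives, so they are bounded in $W^{2,\infty}$. Lemma \ref{lem:norm} (2) thus gives
\begin{equation}\label{est:tame}
\|\cP_m(U)\|_*\le C(M)(1+\|U\|_{X^m})\qquad(m\le18),
\end{equation}
and likewise for $U'$.

Let $\Gamma(t):=1+\sum_{|I|\le18}\|z_I(t)\|_*$. The second identity of Lemma \ref{lem:structure} and \eqref{est:tame} give
\[\|U'\|_{X^m}\le C(M)(\Gamma+\|U'\|_{X^{m-1}})\qquad(1\le m\le18).\]
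Hence $\|U'\|_{X^{18}}+\|\omega\|_{X^{18}}\le C(M)\Gamma$. Next, $\nabla V_k=(1-\Delta)^{-1}(\nabla V_k-\nabla\pa_j\omega_{jk})$, so Lemma \ref{lem:norm} (4) gives
\[\|\nabla V\|_{X^m}\le C(\|\nabla V\|_{X^{m-1}}+\|\omega\|_{X^m})\qquad(1\le m\le18).\]
Since $\|\nabla V\|_{X^0}\le CM$, we conclude that $\|U\|_{X^{18}}\le C(M)\Gamma$.

We now apply Lemma \ref{lem:linear} to each $z_I$. By the third identity of Lemma \ref{lem:structure} and \eqref{est:tame},
\[\Gamma(t)\le C(M)\Big(\Gamma(0)+\int_0^t\Gamma\,ds\Big).\]
As $\Gamma(0)\le C(M)$ by Lemma \ref{lem:norm} (1), we get $\Gamma\le C(M)$ on $[0,T']$. Lemma \ref{lem:norm} (3) then gives $\|U\|_{W^{14,\infty}}\le C(M)$.

Finally, differentiating \eqref{eq:rescaled} shows that $(\pa_t+V\cdot\nabla)\pa^\gamma\nabla N=\cP_{14}(U)$ for $|\gamma|\le12$. The right-hand side is bounded by $C(M)$, and we integrate along particle paths.
\end{proof}

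\section{Proof of Theorem \ref{thm:smooth}}\label{sec:6}

To use Proposition \ref{prop:uniform} we must bound $\|\nabla V\|_{L^\infty}=\|\nabla v\|_{L^\infty}$. The Biot--Savart law alone would lose a factor $|\log\hbar|$. We avoid this by controlling the large scales through the velocity equation, in the spirit of Serfati's treatment of non-decaying Euler flows \cite{Se95}. We write $[\cdot]_\alpha$ for the H\"older seminorm and drop the superscript $\hbar$. We need the following standard pressure estimate.

\begin{lemma}\label{lem:pressure}
If $w\in C^1(\bbt^d)$ is divergence-free, then $\|\bbq(w\cdot\nabla w)\|_{C^\alpha}\le C\|\nabla w\|_{L^\infty}[w]_\alpha$.
\end{lemma}

\begin{proof}
For every constant vector $c$ we have $\bbq(w\cdot\nabla w)=\nabla\Delta^{-1}\pa_j\pa_k((w_j-c_j)(w_k-c_k))$. Take $c=w(x)$. The Littlewood--Paley block of this function at frequency $2^q$, evaluated at $x$, is then
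\[2^{q(d+1)}\int_{\bbr^d}K_{jk}(2^q(x-x'))(w_j(x')-w_j(x))(w_k(x')-w_k(x))\,dx',\]
with fixed Schwartz kernels $K_{jk}$. This is bounded by $C2^{-q\alpha}\|\nabla w\|_{L^\infty}[w]_\alpha$. Since $\bbq(w\cdot\nabla w)$ has mean zero, the dyadic characterization of $C^\alpha$ \cite{BCD11} gives the claim.
\end{proof}

\subsection{Uniform existence time and convergence}
Let $\psi$ be the smooth solution from Lemma \ref{lem:local}, let $w:=v-u$, and set
\[Z(t):=\|\nabla N(t)\|_{W^{12,\infty}}+\e^{\alpha-1}\|w(t)\|_{C^\alpha}.\]
This function is continuous, because $\pa_tu\in L^\infty C^\alpha$. By \eqref{hyp:smooth}, both $Z(0)$ and $\|\nabla N(0)\|_{W^{18,\infty}}$ are bounded by a number $Z_0$ independent of $\hbar$. Suppose that the solution exists and $Z\le Z_0+1$ on $[0,T']$, where $T'\le\min\{1,T\}$. Below, the constants depend only on $Z_0$, $\alpha$ and $\|u\|_{L^\infty C^{1,\alpha}}$.

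\medskip\noindent$\bullet$ (Estimate of $\nabla v$ and $N$): The vorticity of $v$ is $\omega(t,x/\e)$, and its $C^\alpha$-norm is at most $C\e^{-\alpha}$. Schauder's estimate gives $[\nabla v]_\alpha\le C\e^{-\alpha}$, and hence $[\nabla w]_\alpha\le C\e^{-\alpha}$. Comparing $\nabla w$ with difference quotients of step $\e$, we get
\begin{equation}\label{est:Lipschitz}
\|\nabla w\|_{L^\infty}\le C\big(\e^{\alpha-1}[w]_\alpha+\e^\alpha[\nabla w]_\alpha\big)\le C,\qquad\|\nabla v\|_{L^\infty}\le C.
\end{equation}
Proposition \ref{prop:uniform} therefore gives $\|\nabla N(t)\|_{W^{12,\infty}}\le\|\nabla N(0)\|_{W^{12,\infty}}+Ct$.

\medskip\noindent$\bullet$ (Estimate of $w$): Subtract \eqref{eq:Euler} from \eqref{eq:velocity}. Since $\dv(u\cdot\nabla w)=\dv(w\cdot\nabla u)$,
\[\pa_tw+v\cdot\nabla w=(\bbq-\bbp)(w\cdot\nabla u)+\bbq(w\cdot\nabla w)-\kappa\bbp\dv(\nabla n\odot\nabla n).\]
By Lemma \ref{lem:pressure} and \eqref{est:Lipschitz}, the first two terms on the right are bounded in $C^\alpha$ by $C\|w\|_{C^\alpha}\le C\e^{1-\alpha}$. As $\kappa=\e^4$,
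\[\kappa\dv(\nabla n\odot\nabla n)(x)=\e\,\big(\dv(\nabla N\odot\nabla N)\big)(x/\e),\]
so the third term is also bounded in $C^\alpha$ by $C\e^{1-\alpha}$. Integrating along the flow of $v$ and using \eqref{est:Lipschitz}, we find
\[\|w(t)\|_{C^\alpha}\le e^{Ct}\big(\|w(0)\|_{C^\alpha}+Ct\e^{1-\alpha}\big).\]

\medskip
Together, these estimates give $Z(t)\le Z_0+C_1t$ on $[0,T']$. Set $T_*:=\min\{1,T,1/(2C_1)\}$. By continuity and the continuation criterion of Lemma \ref{lem:local}, the solution exists on $[0,T_*]$ and $Z\le Z_0+1$ there. With \eqref{est:Lipschitz}, this proves \eqref{est:upper}.

\subsection{Optimality of the rates}
The lower bounds come from the curvature of $\bbs^2$, which prevents the vorticity of a smooth spinor from being nearly constant and nonzero at the scale $\e$.

\begin{lemma}\label{lem:myers}
Let $N$ be a smooth map from a closed planar disc of radius $K$ to $\bbs^2$. If $|\nabla N|\le M$ and $|N\cdot(\pa_1N\times\pa_2N)|\ge b>0$ on the disc, then $K\le\pi M/b$.
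\end{lemma}

\begin{proof}
The singular values of $\nabla N$ are at most $M$ and their product is at least $b$, so both are at least $b/M$. The pull-back of the round metric is thus a metric of curvature $1$, in which the distance from the center to the boundary is at least $bK/M$. A shortest path from the center to the boundary is a geodesic without interior conjugate points. Its length is therefore at most $\pi$.
\end{proof}

Fix $t\le T_*$ with $\curl u(t)\not\equiv0$. There are indices $j\ne k$, a ball $B$ and $b>0$ such that $\pa_ju_k-\pa_ku_j\ge3b$ on $B$. We apply Lemma \ref{lem:myers} to discs parallel to the $(y_j,y_k)$-plane. It gives $K$, independent of $\hbar$, such that every ball of radius $K$ in the variable $y$ contains a point where $|\omega_{jk}|<b$. Since $\nabla\omega$ is bounded uniformly in $\hbar$, we have $|\omega_{jk}|\le2b$ on a ball of fixed radius $r$ about that point.

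We return to the variable $x$. For small $\hbar$, the ball $B$ contains at least $c\e^{-d}$ disjoint balls $B_i$ of radius $r\e$ on which
\[\pa_jw_k-\pa_kw_j\le-b.\]
This proves the third bound in \eqref{est:lower}. Testing the last inequality with a standard bump function on $B_i$ and integrating by parts, we get
\[\int_{B_i}|w-a|\,dx\ge c\e^{d+1}\qquad\mbox{for every }a\in\bbr^d.\]
Taking $a=0$ and summing over $i$ gives $\|w\|_{L^1}\ge c\e$. Taking for $a$ the value of $w$ at the center of $B_i$ gives $[w]_\alpha\ge c\e^{1-\alpha}$. This completes the proof of Theorem \ref{thm:smooth}.

\begin{thebibliography}{99}

\bibitem{AS92} F. Alouges and A. Soyeur, \emph{On global weak solutions for Landau--Lifshitz equations: existence and nonuniqueness}, Nonlinear Anal. 18 (1992), 1071--1084.

\bibitem{BCD11} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

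\bibitem{B00} Y. Brenier, \emph{Convergence of the Vlasov--Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations 25 (2000), 737--754.

\bibitem{CWW26} B. Chen, G. Wang and Y. Wang, \emph{Existence of weak solutions and regular solutions to the incompressible Schr\"odinger flow}, arXiv:2604.07696.

\bibitem{C17} A. Chern, \emph{Fluid Dynamics with Incompressible Schr\"odinger Flow}, Ph.D. thesis, California Institute of Technology, 2017.

\bibitem{CKPS17} A. Chern, F. Kn\"oppel, U. Pinkall and P. Schr\"oder, \emph{Inside fluids: Clebsch maps for visualization and processing}, ACM Trans. Graph. 36 (2017), no. 4.

\bibitem{CKPSW16} A. Chern, F. Kn\"oppel, U. Pinkall, P. Schr\"oder and S. Wei\ss mann, \emph{Schr\"odinger's smoke}, ACM Trans. Graph. 35 (2016), no. 4.

\bibitem{DW01} W. Ding and Y. Wang, \emph{Local Schr\"odinger flow into K\"ahler manifolds}, Sci. China Ser. A 44 (2001), 1446--1464.

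\bibitem{DSS20} B. Dodson, A. Soffer and T. Spencer, \emph{The nonlinear Schr\"odinger equation on $\mathbb Z$ and $\mathbb R$ with bounded initial data: examples and conjectures}, arXiv:2003.08849.

\bibitem{D96} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem{EL24} T. Eiter and R. Lasarzik, \emph{Existence of energy-variational solutions to hyperbolic conservation laws}, Calc. Var. Partial Differential Equations 63 (2024), no. 4.

\bibitem{HZ21} J. Huang and L. Zhao, \emph{Asymptotic behaviors of incompressible Schr\"odinger flow for small data in three dimensions}, arXiv:2105.00390.

\bibitem{KMM21} B. Khesin, G. Misio\l ek and K. Modin, \emph{Geometric hydrodynamics and infinite-dimensional Newton's equations}, Bull. Amer. Math. Soc. 58 (2021), 377--442.

\bibitem{K26} J. Kim, \emph{Local well-posedness of the two-dimensional incompressible Schr\"odinger flow}, arXiv:2610.24933.

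\bibitem{LR22} R. Lasarzik and M. E. V. Reiter, \emph{Analysis and numerical approximation of energy-variational solutions to the Ericksen--Leslie equations}, arXiv:2210.17242.

\bibitem{LZ06} F. Lin and P. Zhang, \emph{Semiclassical limit of the Gross--Pitaevskii equation in an exterior domain}, Arch. Ration. Mech. Anal. 179 (2006), 79--107.

\bibitem{L96} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{M07} H. McGahagan, \emph{An approximation scheme for Schr\"odinger maps}, Comm. Partial Differential Equations 32 (2007), 375--400.

\bibitem{MH76} N. D. Mermin and T.-L. Ho, \emph{Circulation and angular momentum in the A phase of superfluid helium-3}, Phys. Rev. Lett. 36 (1976), 594--597.

\bibitem{Se95} P. Serfati, \emph{Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler}, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 555--558.

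\bibitem{S17} S. Serfaty, \emph{Mean field limits of the Gross--Pitaevskii and parabolic Ginzburg--Landau equations}, J. Amer. Math. Soc. 30 (2017), 713--768.

\end{thebibliography}

\end{document}
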